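# THE TRANSVERSE ENERGY DISTRIBUTION IN THE GLAUBER MODEL FOR LARGE NUCLEI: ALL CUMULANTS AND BOTH TAILS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Monte-Carlo Glauber model with Woods–Saxon nuclei is solved to leading order in the nuclear size, without the optical approximation. At fixed impact parameter, each cumulant of the transverse energy of order $k\ge3$ is given by an explicit surface term proportional to $A^{(k+1)/3}$. The third one is shown to be positive, except in head-on collisions of equal nuclei. The exponents of both tails are found exactly. The minimum bias spectrum is derived below and beyond the knee.

## 1. Introduction

Centrality analyses of heavy ion collisions rely on Monte-Carlo Glauber codes [1]. Such a code treats one system at a time, and it does not show which property of the nuclei controls which part of the spectrum. Lietava [2] compared its output with NA49 data and concluded that the transverse energy distribution reflects the collision geometry (see also [3]). Here we derive this distribution for large nuclei and find where the overlap geometry ceases to determine it.

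The mean number of participants was calculated in [4], and the exact variance in [5]. The accuracy of the geometric relation between centrality and impact parameter was estimated in [6]. Higher cumulants, which enter the corrections for volume fluctuations, are usually simulated [7]. The distribution at fixed impact parameter is commonly parametrised by a Gaussian [8] or a gamma distribution [9]. For the elastic amplitude, an analogy with statistical mechanics was noted in [10], and a generating function for a discretised zero-range interaction was found in [11]. Related coverage problems are treated in [12].

To our knowledge, neither the large-nucleus form of the higher cumulants nor the tail exponents have been derived before. Both turn out to depend on the nuclear skin at leading order.

## 2. Model

An event is defined by three rules:

- The $A$ nucleons of the first nucleus are placed independently, with density proportional to $[1+e^{(|\vec x|-R_A)/a}]^{-1}$, where $a>0$.
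- The $B$ nucleons of the second nucleus are placed in the same way around a centre displaced by the impact parameter $b$.
- Two nucleons of different nuclei collide if their transverse distance is at most $r=\sqrt{\sigma/\pi}$.

Let $N$ be the number of nucleons that collide at least once. From now on positions are transverse. We write $D(x)$ for the disk of radius $r$ around $x$, and $n_A,n_B$ for the thickness functions normalised to $A,B$.

Lengths are measured in a fixed unit. Keeping $a$, $\sigma$ and the nuclear density $\rho_0$ fixed, we let $L\to\infty$ with
$$
R_A=\alpha L,\quad R_B=\beta L,\quad b/L\to c,\quad A=\lfloor v_AL^3\rfloor,\quad B=\lfloor v_BL^3\rfloor ,
$$
where $v_A=4\pi\rho_0\alpha^3/3$ and $v_B=4\pi\rho_0\beta^3/3$. The letter $C$ denotes constants independent of $L$.

In the coordinate $\xi=x/L$ the nuclei become disks $\Omega_A,\Omega_B$, with thicknesses
$$
t_A=2\rho_0\sqrt{(\alpha^2-|\xi|^2)_+},\qquad t_B=2\rho_0\sqrt{(\beta^2-|\xi-\vec c\,|^2)_+}.
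$$
Let $d_A(\xi),d_B(\xi)$ be the distances to these disks. The overlap fractions are $p_A=v_A^{-1}\int_{\Omega_B}t_A$ and $p_B=v_B^{-1}\int_{\Omega_A}t_B$. We define
$$
\bar n(c)=v_Ap_A+v_Bp_B,\qquad V=v_Ap_A(1-p_A)+v_Bp_B(1-p_B),
$$
$$
J_k=\oint_{\partial\Omega_B}t_A^k\,dl+\oint_{\partial\Omega_A}t_B^k\,dl .
$$
A collision is called *generic* if $c<\alpha+\beta$ and $\Omega_A\ne\Omega_B$. Then $J_k>0$.

Put $h=|x|-R_A$. We need three properties of $n_A$, and the same properties of $n_B$:

**(a)** $n_A(L\xi)/L\to t_A(\xi)$ uniformly.

**(b)** $C^{-1}\sqrt L\,e^{-h_+/a}\le n_A\le C(L+h_+)e^{-h_+/a}$.

**(c)** If $h$ is bounded below and is $O(\ln L)$, then $n_A\le C\sqrt L\,e^{-h/a}$. If also $h\to\infty$, then $n_A=(1+o(1))\rho_0\sqrt{2\pi aR_A}\,e^{-h/a}$.

These follow by integrating along the beam, using $\frac12\min(1,e^{-y})\le(1+e^y)^{-1}\le\min(1,e^{-y})$ and $\int e^{-\sqrt{x^2+z^2}/a}dz\simeq\sqrt{2\pi a|x|}\,e^{-|x|/a}$.

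## 3. Number of Participants

### 3.1 Cumulants

One nucleon on the rim of a nucleus can wound about $L$ nucleons of the other, and the rim consists of about $L$ nearly independent pieces. This suggests a $k$-th cumulant $\kappa_k$ of order $L^{k+1}$.

To state the result, introduce the measure $\mu(dz)=\sigma^{-1}e^{-z_\perp/a}d^2z$ on the plane, where $z_\perp$ is one Cartesian coordinate. For $I\subset\{1,\dots,k\}$ put $\mu_I=\mu(\bigcup_{i\in I}D(z_i))$. For a partition $\pi$ of $\{1,\dots,k\}$ put $\omega_\pi=(-1)^{|\pi|-1}(|\pi|-1)!$. With $z_1=0$, define
$$
g_k=(-1)^{k+1}a\int d^2z_2\cdots d^2z_k\ \sum_\pi\omega_\pi\ln\sum_{I\in\pi}\mu_I ,\qquad k\ge2. \tag{1}
$$
The integrand is bounded and, as seen below, vanishes unless the disks form a connected set. The number $g_k$ depends only on $a$ and $\sigma$.

**Result 1.** *For every $c$,*
$$
\kappa_1(N)=L^3[\bar n+o(1)],\qquad \kappa_2(N)=L^3[V+g_2J_2+o(1)],
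$$
$$
\kappa_k(N)=L^{k+1}[g_kJ_k+o(1)]\qquad(k\ge3). \tag{2}
$$
*Moreover $0<g_2\le a\sigma\ln2$ and $g_3>0$.*

The first line gives the limits of the exact formulas of [4, 5].

**Proof.** *Step 1: an exact formula.* We count spectators. Take points $z_1,\dots,z_k$, each labelled $A$ or $B$. For a subset $I$, define:

- $k_A$, the number of its $A$-points;
- $m_A$, the integral of $n_A$ over the union of the disks around its $B$-points;
- $k_B$ and $m_B$, symmetrically;
- $\chi$, equal to 0 if two of its points collide and to 1 otherwise.

The density for finding distinct spectators at these points is $M(I)\prod_{i\in I}n(z_i)$. Here $n$ is $n_A$ or $n_B$ according to the label, and
$$
M(I)=\chi\,F_A(k_A,m_A)F_B(k_B,m_B),\qquad F_A(j,m)=\Big(1-\frac mA\Big)^{A-j}\prod_{i=0}^{j-1}\Big(1-\frac iA\Big).
$$
The factorial cumulants of $A+B-N$ are therefore
$$
f_k=\sum_{\rm labels}\int u\prod_{i=1}^k n(z_i)\,d^2z_i,\qquad u=\sum_\pi\omega_\pi\prod_{I\in\pi}M(I). \tag{3}
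$$

We may condition every nucleon on $h\le K\ln L$. By (b), this changes $\kappa_k$ by $O(L^{3k+2-K/a})$, which is negligible for a large fixed $K$.

*Step 2: clusters.* Call a point *active* if its disk carries nonzero density of the opposite nucleus. Link two active points when their distance is at most $2r$. The connected components are the *clusters*; each inactive point is a cluster by itself. Apart from configurations of zero weight, $\chi$ is multiplicative over clusters and $k_A,k_B,m_A,m_B$ are additive.

Write $m(I)=m_A+m_B$, and let $m$ be its value for all $k$ points, so that $m\le CL$. Let $u_0$ denote $u$ with $M(I)$ replaced by $\chi e^{-m(I)}$. We claim that, for $q$ clusters,
$$
|u|\le CL^{-3(q-1)}e^{-m/2},\qquad |u-u_0|\le CL^{-3}. \tag{4}
$$

Replace $A,B$ in $F_A,F_B$ by $A/\eta,B/\eta$, with $\eta$ complex. Then
$$
\ln F_A(j,m_A)=-m_A+\sum_{l\ge1}(\eta/A)^lP_l(j,m_A),
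$$
where $P_l$ is a polynomial of degree $l+1$ without constant term. The series is bounded for $|\eta|\le\eta_0=\min(A,B)/[2(k+m)^2]$, and $\eta_0\ge L/C$. Since $\sum_{I\in\pi}m(I)\ge m$, the function $u(\eta)$ is analytic and bounded by $Ce^{-m}$ in this disk. Also $u(0)=u_0$.

Next expand each $P_l$ in the contributions of the individual clusters. Each monomial involves at most $l+1$ clusters and vanishes unless $I$ meets all of them. Give each monomial its own formal variable.

In a term of $u$ of order less than $q-1$ in $\eta$, the monomials present cannot connect all $q$ clusters. Set the variables of all other monomials to zero, which leaves the coefficient of this term unchanged. Now $M(I)=M(I\cap I_0)M(I\setminus I_0)$ for some nonempty proper union of clusters $I_0$. The connected function $u$ of a factorised family vanishes, so the coefficient is zero.

Thus $u(\eta)=O(\eta^{q-1})$. The Schwarz lemma gives $|u(1)|\le Ce^{-m}\eta_0^{1-q}$ and $|u(1)-u_0|\le Ce^{-m}/\eta_0$, which proves (4). Bounds of this type also underlie the weighted dependency graphs of [13].

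*Step 3: power counting.* If any point lies within the radius of the opposite nucleus, (b) gives $m\ge\sqrt L/C$. Such configurations are negligible by (4).

The remaining active points lie in two rings of area $O(L\ln L)$. An active cluster of $j$ points therefore has total weight $O(L^{j+1}\ln L)$ in (3), while an inactive point has weight $O(L^3)$. In particular
$$
f_1=A(1-p_A)+B(1-p_B)+o(L^3).
$$
For $k\ge2$ we have the following contributions.

- Configurations with $q\ge2$ and at least one active cluster give $O(L^{k+2-q}\ln L)=o(L^{k+1})$.
- Configurations with no active point give $O(L^3)$, which matters only for $k=2$. There $u=-1/A,\,-1/B,\,0$ for the labels $AA,\,BB,\,AB$. The contribution is $-A(1-p_A)^2-B(1-p_B)^2+o(L^3)$.
- A single cluster containing both labels lies within a bounded distance of the exterior of each nucleus. By (c) both densities are $O(\sqrt L)$, so it gives $O(L^{1+k/2}\ln L)=o(L^{k+1})$.

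There remain single clusters with one label, for which (4) lets us replace $u$ by $u_0$.

*Step 4: the rim.* Consider $k$ points labelled $A$ near the rim of nucleus $B$. Describe $z_1$ by arc length along the rim and by its height $a\ln(\sigma\rho_0\sqrt{2\pi aR_B})+y$ above it. Keep $y$ and the relative positions fixed. By (a) and (c), $n_A/L\to t_A$ and
$$
u_0\to\sum_\pi\omega_\pi\exp\Big(-e^{-y/a}\sum_{I\in\pi}\mu_I\Big). \tag{5}
$$
By factorisation, this expression vanishes for disconnected disks.

Since $\sum_\pi\omega_\pi=0$, we have $|u_0|\le C\min(m,e^{-m})$. Here $m\le Ce^{-y/a}$, and $m\ge e^{-y/a}/C$ for $y\le0$. Dominated convergence therefore applies. By Frullani's formula, the $y$-integral of (5) is $-a\sum_\pi\omega_\pi\ln\sum_I\mu_I$. The two rims together contribute $(-1)^kg_kJ_kL^{k+1}+o(L^{k+1})$ to $f_k$.

The ordinary $k$-th cumulant is $f_k$ plus a linear combination of the lower $f_j$; for $k=2$ it is $f_2+f_1$. Passing from spectators to participants multiplies it by $(-1)^k$ for $k\ge2$. This gives (2).

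*Step 5: the coefficient $g_2$.* Put $U_{ij}=\mu(D(z_i)\cap D(z_j))$. Then
$$
g_2=-a\int\ln\Big(1-\frac{U_{12}}{\mu_1+\mu_2}\Big)d^2z_2>0 .
$$
The ratio is at most $1/2$, and $-\ln(1-x)\le2x\ln2$ on $[0,1/2]$. By the Cauchy–Schwarz inequality,
$$
\int\frac{U_{12}}{\mu_1+\mu_2}\,d^2z_2\le\int\frac{U_{12}}{2\sqrt{\mu_1\mu_2}}\,d^2z_2=\frac{\big(\int_{D(0)}e^{-z_\perp/2a}\big)^2}{2\int_{D(0)}e^{-z_\perp/a}}\le\frac\sigma2 .
$$
Hence $g_2\le a\sigma\ln2$.

*Step 6: the coefficient $g_3$.* Let $S=\mu_1+\mu_2+\mu_3$, and let $U$ be the measure of the triple intersection, so that $\mu_{123}=S-\sum_{i<j}U_{ij}+U$. From $\ln x\ge1-1/x$, the integrand of $g_3/a$ satisfies
$$
\ln\frac{S^2\mu_{123}}{\prod_{i<j}(S-U_{ij})}\ \ge\ \sum_{i=1}^3\frac{\mu_iU-U_{ij}U_{il}}{S\,\mu_{123}}+\frac{U_{12}U_{13}U_{23}}{S^2\mu_{123}}, \tag{6}
$$
where $\{i,j,l\}=\{1,2,3\}$. Each term is invariant under a common translation of the points, so the three terms of the sum have equal integrals.

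Take $i=1$. At fixed $z_1$, this term is a product of three positive semidefinite kernels in $(z_2,z_3)$:

- $\mu_1U-U_{12}U_{13}$ is $\mu_1^2$ times the covariance of the indicators of $D(z_2)$ and $D(z_3)$, under $\mu$ normalised on $D(z_1)$.
- $1/S=\int_0^\infty e^{-\tau\mu_1}e^{-\tau\mu_2}e^{-\tau\mu_3}d\tau$.
- $1/\mu_{123}=\int_0^\infty\langle Y(z_1)Y(z_2)Y(z_3)\rangle\,d\tau$, where $Y(z)$ is the indicator that a Poisson process of intensity $\tau\mu$ has no point in $D(z)$.

By the Schur product theorem, the product is positive semidefinite. It is continuous and has compact support, so its integral over $z_2,z_3$ is nonnegative. The last term of (6) has a strictly positive integral. Hence $g_3>0$. ∎

### 3.2 Tails

Changes of $N$ by a finite fraction of the mass number are governed by $\langle e^{\lambda N}\rangle$ at fixed $\lambda$. Put $\gamma=e^\lambda$ and
$$
H(t,d)=\begin{cases}\sqrt3\;t\,\tan\Big[\dfrac\pi6\Big(1-\dfrac d{a\sigma t}\Big)\Big],& d<a\sigma t,\\[2mm] 0,&\text{otherwise.}\end{cases} \tag{7}
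$$
For two numbers $\zeta_A,\zeta_B>0$, define
$$
\Pi=\begin{cases}\max\{\zeta_At_A,\ \zeta_Bt_B,\ \gamma(\zeta_At_A+\zeta_Bt_B)\},&\lambda\le0,\\[1mm] \zeta_At_A+\zeta_Bt_B+H\big((\gamma-1)\zeta_At_A,d_B\big)+H\big((\gamma-1)\zeta_Bt_B,d_A\big),&\lambda\ge0,\end{cases}
$$
$$
\Psi_c(\lambda;\zeta)=\int\Pi\,d^2\xi-v_A(1+\ln\zeta_A)-v_B(1+\ln\zeta_B).
$$

**Result 2.** *For every $c$ and every real $\lambda$,*
$$
\Lambda_c(\lambda):=\lim_{L\to\infty}L^{-3}\ln\langle e^{\lambda N}\rangle=\min_{\zeta_A,\zeta_B>0}\Psi_c(\lambda;\zeta). \tag{8}
$$
*In generic collisions $\Lambda_c$ is differentiable everywhere.*

For $\Omega_A=\Omega_B$, the minimum in (8) equals $2v_A\max(\lambda,-\ln2)$.

**Proof.** *Covering by disks.* Let $\varphi(\nu)$ be the fraction of a regular hexagon of area $\sigma/\nu$ that is covered by a concentric disk of area $\sigma$. We use the following case of the moment theorem of Fejes Tóth [14]: any $j$ disks of area $\sigma$ cover at most a fraction $\varphi(j\sigma/|Q|)$ of a square $Q$. A triangular lattice of density $\nu/\sigma$ covers exactly the fraction $\varphi(\nu)$ of the plane.

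We have $\varphi=\nu$ for $\nu\le\pi/\sqrt{12}$ and $\varphi=1$ for $\nu\ge2\pi/\sqrt{27}$. In between, the hexagon has inradius $r\cos\theta$ with $0\le\theta\le\pi/6$. Subtracting six circular segments gives
$$
\nu=\frac{\pi}{2\sqrt3\cos^2\theta},\qquad \varphi=\nu\Big(1-\frac{6\theta}\pi+\frac{3\sin2\theta}\pi\Big),\qquad \frac{d\varphi}{d\nu}=1-\frac{6\theta}\pi .
$$
Thus $\varphi$ is concave, and maximising over $\nu$ yields
$$
\max_{\nu\ge0}\Big[t\varphi(\nu)-\frac{\nu d}{a\sigma}\Big]=H(t,d). \tag{9}
$$
A maximiser exists with $\nu\le2\pi/\sqrt{27}$, so $H$ is Lipschitz.

*Upper bound.* Let $G_A,G_B$ be squares of sides $4R_A,4R_B$ centred on the nuclei. By (b), the weight of each nucleus outside its square is exponentially small in $L$.

Tile the plane with square cells of diameter $\delta$, and list the cells within distance $r$ of $G_A\cup G_B$. A *pattern* specifies the sets $O_A,O_B$ of listed cells occupied by each nucleus. There are $e^{O(L^2)}$ patterns, so a uniform bound on the contribution of one pattern suffices. We shall use
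$$
\ln Z\le\zeta Z-1-\ln\zeta . \tag{10}
$$

For $\lambda\le0$ take $\delta=r$. Every nucleon in a cell of $O_A\cap O_B$ is then a participant. Set $w_A=\gamma$ on these cells, $w_A=0$ on listed cells outside $O_A$, and $w_A=1$ elsewhere. Define $w_B$ likewise.

The pattern contributes at most $Z_A^AZ_B^B$, where $Z_A=A^{-1}\int n_Aw_A$ and $Z_B=B^{-1}\int n_Bw_B$. On listed cells, $(w_A,w_B)$ is one of $(0,0)$, $(1,0)$, $(0,1)$, $(\gamma,\gamma)$. Hence (10) and (a) bound the contribution by $\exp\{L^3[\Psi_c+o(1)]\}$.

For $\lambda\ge0$, let $W_B$ be the union of the disks of radius $r+\delta$ around the centres of the cells of $O_B$. Every participant of $A$ inside $G_A$ lies in $W_B$. Set $w_A=\gamma$ on $W_B$ and outside $G_A$, and $w_A=1$ elsewhere. Define $w_B$ likewise, and $Z_A,Z_B\ge1$ as before.

Each cell of $O_A$ must contain a nucleon. Summing over the choice of one nucleon per cell and using (b), we find that the average over nucleus $A$ is at most
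$$
Z_A^A\prod_{O_A}\Big(\gamma\int_{\rm cell}n_A\Big)\le Z_A^A\exp\Big[-\frac La\sum_{O_A}d_A+O(L^2\ln L)\Big].
$$
The same holds for $B$. By (10), the logarithm of the contribution is at most
$$
A(\zeta_A-1-\ln\zeta_A)+\Big[(\gamma-1)\zeta_A\int_{W_B\cap G_A}n_A-\frac La\sum_{O_B}d_B\Big]+(A\leftrightarrow B)+o(L^3). \tag{11}
$$

Cut $G_A$ into squares $Q$ with side of order $\sqrt L$. If $Q$ contains $j$ centres of cells of $O_B$, put $\nu=j\sigma'/|Q|$ with $\sigma'=\pi(r+\delta)^2$. This $\nu$ is bounded at fixed $\delta$. Disks centred outside $Q$ reach only a boundary strip, so $|W_B\cap Q|\le|Q|[\varphi(\nu)+o(1)]$.

By (9), the share of $Q$ in the bracket of (11) is at most
$$
L|Q|\big[H\big((\gamma-1)\zeta_At_A,d_B\big)+o(1)\big],
$$
with $\sigma'$ in place of $\sigma$. Cells outside $G_A$ only add to the subtracted sum. Summing over $Q$ and then letting $\delta\to0$ gives
$$
\ln\langle e^{\lambda N}\rangle\le L^3[\Psi_{b/L}(\lambda;\zeta)+o(1)]. \tag{12}
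$$
At fixed $\lambda\ge0$ and $\zeta$, all these errors are uniform in $b\le L^4$.

*Lower bound.* Cover $\Omega_A\cup\Omega_B$ by a fixed square in the $\xi$-plane, and divide it into a finite grid.

For $\lambda\le0$, label each grid square $A$, $B$ or $AB$. Require each nucleon to lie either in an $AB$ square, or in a square with its own label at physical distance greater than $r$ from the boundary. Only nucleons in $AB$ squares can then collide. Assign to the three labels the weights $(w_A,w_B)=(1,0),(0,1),(\gamma,\gamma)$, and put $\Gamma=0$.

For $\lambda\ge0$, choose constants $\nu_A,\nu_B\in[0,2\pi/\sqrt{27}]$ in each grid square. Require a specified nucleon of $B$ to lie within $1/L$ of each site of a triangular lattice of density $\nu_B/\sigma$, and do the same for $A$. This involves $O(L^2)$ nucleons. By (b), it has probability at least $\exp\{-L^3[\Gamma+o(1)]\}$, where
$$
\Gamma=\frac1{a\sigma}\int(\nu_Ad_A+\nu_Bd_B)\,d^2\xi .
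$$
The other nucleons remain independent. Each is wounded if it falls within $r-1/L$ of a lattice site of the opposite nucleus. Accordingly put $w_A=1+(\gamma-1)\varphi(\nu_B)$ and $w_B=1+(\gamma-1)\varphi(\nu_A)$.

In both cases, now with $Z_A=v_A^{-1}\int t_Aw_A$ and $Z_B=v_B^{-1}\int t_Bw_B$,
$$
\liminf L^{-3}\ln\langle e^{\lambda N}\rangle\ge v_A\ln Z_A+v_B\ln Z_B-\Gamma. \tag{13}
$$

*The bounds agree.* Let $\mathcal K$ be the closure of the set of triples $(Z_A,Z_B,\Gamma)$ obtained in this way. It is compact. It is also convex, because two choices can be interlaced in any proportion on a finer grid.

Choosing the best option in each small square, and using (9) when $\lambda\ge0$, shows that
$$
\max_{\mathcal K}\,(v_A\zeta_AZ_A+v_B\zeta_BZ_B-\Gamma)=\int\Pi\,d^2\xi . \tag{14}
$$
Let $(Z_A^*,Z_B^*,\Gamma^*)$ maximise the right side of (13) on $\mathcal K$. By convexity, it also maximises the tangent linear function, which is the one in (14) with $\zeta^*=(1/Z_A^*,1/Z_B^*)$. Substitution shows that the maximum in (13) equals $\Psi_c(\lambda;\zeta^*)$. The upper bound holds for every $\zeta$, so (8) follows.

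*Differentiability.* The convex function $\Lambda_c$ lies below $\Psi_c(\,\cdot\,;\zeta^*)$ and touches it at the given $\lambda$. It is therefore differentiable there if $\Psi_c(\,\cdot\,;\zeta^*)$ is.

For $\lambda\ne0$, the integrand $\Pi$ is locally Lipschitz in $\lambda$. It is differentiable except where $t_A/t_B$, $d_B/t_A$ or $d_A/t_B$ takes particular positive values. In generic collisions these sets are curves, so we may differentiate under the integral. At $\lambda=0$ we have $\zeta^*=(1,1)$, and both one-sided derivatives equal $\bar n$. ∎

The two exponents are attained by different configurations. For the lower tail the two kinds of nucleons separate in the transverse plane, as in the Widom–Rowlinson mixture [15]. For the upper tail each nucleus develops a sparse hexagonal halo whose width is comparable to its radius.

This difference is already visible at small $\lambda$. Replace $\Pi$ by $\zeta_At_A+\zeta_Bt_B$, multiplied by $\gamma$ in the overlap. The minimum in (8) then takes the binomial form
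$$
v_A\ln[1+(\gamma-1)p_A]+v_B\ln[1+(\gamma-1)p_B]. \tag{15}
$$
For $\lambda\uparrow0$, the true $\Pi$ exceeds its replacement by $O(|\lambda|)$. It does so only in the part of the overlap where $\min(t_A,t_B)=O(|\lambda|)$, which has area $O(\lambda^2)$.

For $\lambda\downarrow0$, the excess comes from strips of width $O(\lambda)$ outside the rims. There we use $\zeta^*_{A,B}\in[1/\gamma,1]$ and $\int_0^\infty H(t,y)\,dy=(3\sqrt3/\pi)\ln(4/3)\,a\sigma t^2$. The two cases give
$$
\Lambda_c(\lambda)=\bar n\lambda+\frac{\lambda^2}2\times\begin{cases}V+o(1),&\lambda\uparrow0,\\ V+g_+J_2+o(1),&\lambda\downarrow0,\end{cases}\qquad g_+=\frac{6\sqrt3}\pi\ln\frac43\;a\sigma\approx0.95\,a\sigma . \tag{16}
$$
Result 1 shows that $0<g_2<g_+$. In a generic collision, the onset of the lower tail, the peak and the onset of the upper tail thus have three different Gaussian widths.

## 4. Relation with Transverse Energy

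We adopt the proportionality used in [2] and allow the individual contributions to fluctuate:

1. $E_T$ is a sum of independent, identically distributed contributions $\varepsilon\ge0$, one per participant, with mean $\bar\varepsilon$ and variance $\Delta^2>0$.
2. The function $\psi(s)=\ln\langle e^{s\varepsilon}\rangle$ is finite for $s<s_*$ and diverges as $s\to s_*$, where $0<s_*\le\infty$. A gamma distribution is an example.

Then $\langle e^{sE_T}\rangle=\langle e^{\psi(s)N}\rangle$. Put
$$
\Theta_c(s)=\Lambda_c(\psi(s)),\qquad I_c(e)=\sup_{s<s_*}\,[se-\Theta_c(s)].
$$

**Result 3.** *(i) In a generic collision,*
$$
\kappa_1(E_T)=L^3[\bar\varepsilon\bar n+o(1)],\qquad \kappa_2(E_T)=L^3[\Delta^2\bar n+\bar\varepsilon^2(V+g_2J_2)+o(1)],
$$
$$
\kappa_k(E_T)=L^{k+1}[\bar\varepsilon^kg_kJ_k+o(1)]\qquad(k\ge3). \tag{17}
$$
*The standardised $E_T$ tends to a Gaussian, with positive skewness of exact order $A^{-1/6}$. The variable $E_T/L^3$ obeys a large deviation principle with speed $L^3$ and rate function $I_c$.*

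*(ii) Let $\Sigma(e)=\int d^2b\;P(E_T>eL^3\,|\,b)$. Below the knee, that is for $0<e<\bar\varepsilon\bar n(0)$,*
$$
\Sigma(e)=L^2[\pi c_e^2+o(1)], \tag{18}
$$
*where $c_e$ is the unique solution of $\bar\varepsilon\bar n(c_e)=e$. Beyond the knee, at $e=\Theta_0'(s)$ with $0<s<s_*$,*
$$
\ln\Sigma(e)=-L^3[se-\Theta_0(s)+o(1)]. \tag{19}
$$

For gamma-distributed $\varepsilon$, equation (19) covers every $e>\bar\varepsilon\bar n(0)$.

**Proof.** (i) Expanding $\ln\langle e^{\psi(s)N}\rangle$ in $s$ and inserting (2) gives (17). The standardised cumulants of order $k\ge3$ are $O(L^{1-k/2})$, which implies the Gaussian limit. The statement on skewness follows from $g_3J_3>0$.

For the tails we use the Gärtner–Ellis theorem [16]. If the limit $\Theta_c$ is finite near zero, it gives the large deviation upper bound, and the lower bound at every point $e=\Theta_c'(s)$. It gives the full principle if $\Theta_c$ is differentiable on its open domain and diverges at any finite end of that domain. These conditions follow from Result 2, assumption 2 and $\Lambda_c(\lambda)\ge\bar n\lambda$.

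(ii) At $b>R_A+R_B$, a collision requires a nucleon with $h\ge(b-R_A-R_B-r)/2$. Hence (b) gives
$$
P(N>0\,|\,b)\le CL^6e^{-(b-R_A-R_B)/4a}. \tag{20}
$$

The function $\bar n(c)$ is continuous and strictly decreasing on $[0,\alpha+\beta]$. To see this, move one disk away from the other, and pair each point of its leading edge with the mirror point on its trailing edge. The thickness of the other nucleus is never larger at the leading point. For the smaller disk, it is strictly smaller along an arc.

By Result 1 and Chebyshev's inequality, $E_T/L^3\to\bar\varepsilon\bar n(c)$ in probability for every $c$. Dominated convergence and (20) give (18).

For (19), note that $\Theta_0'$ is continuous and strictly increasing on $(0,s_*)$. Apply the Gärtner–Ellis lower bound at $\Theta_0'(s')$ and let $s'\downarrow s$. This holds along every sequence with $b\le r$, hence uniformly on that disk. It gives the lower bound on $\Sigma$.

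For the upper bound we first show that $\Psi_c\le\Psi_0$ when $\lambda\ge0$. By (9), the integral of the first $H$-term is the supremum over functions $\nu(\xi)$ of
$$
(\gamma-1)\zeta_A\int t_A\,\varphi(\nu)-\frac1{a\sigma}\int\nu\,d_B .
$$
Make the disks concentric and replace $\nu$ by its symmetric decreasing rearrangement. Since $t_A$ decreases radially, the first integral does not decrease. Since $d_B$ increases radially, the second does not increase. The other $H$-term is treated in the same way.

Now use (12) with $\lambda=\psi(s)$ and with $\zeta$ optimal for $c=0$. The exponential Chebyshev inequality gives
$$
P(E_T>eL^3\,|\,b)\le\exp\{-L^3[se-\Theta_0(s)-o(1)]\}
$$
uniformly in $b\le L^4$. This region has polynomial area, and by (20) the rest contributes at most $e^{-L^4/C}$. ∎

Two consequences are worth stating.

First, a gamma distribution always has $\kappa_1\kappa_3/\kappa_2^2=2$. By (17), this ratio grows like $A^{1/3}$ in every generic collision, so no gamma kernel can match the first three cumulants for large nuclei. The Pb–Pb kernel illustrated in [9] is taken at $b=0$, where the surface term vanishes.

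Second, symmetric and asymmetric systems differ beyond the knee. For equal nuclei, $\Theta_0=2v_A\psi$ at $s>0$, and the exponent is that of $2A$ independent sources. For unequal nuclei, the halo of the lighter one makes $\Lambda_0$ strictly larger than (15) for all $\lambda>0$. The exponent of the spectrum then depends on the product $a\sigma$.

## 5. Conclusions

We have derived the leading large-nucleus behaviour of the transverse energy distribution in the Monte-Carlo Glauber model. The geometric description proposed in [2] becomes exact for the integrated spectrum below the knee, equation (18). Beyond the known mean and variance, we find:

1. The cumulants of order $k\ge3$ are given, at order $A^{(k+1)/3}$, by integrals along the nuclear rims. In generic collisions the third grows like $A^{4/3}$, so these fluctuations are not extensive.
2. Both tails at fixed impact parameter, and the spectrum beyond the knee, follow from the two-parameter minimisation (8).

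The results concern independent nucleons, the black disk collision rule and participant scaling; the energy loss variant of [2] is not covered. They are asymptotic, and we have not determined the size of the corrections for lead, although (3) is exact at any mass number. For $k\ge4$ the coefficients $g_k$ are given by (1), but we have not proved that they are nonzero.

## References

[1] M. L. Miller, K. Reygers, S. J. Sanders, P. Steinberg, *Ann. Rev. Nucl. Part. Sci.* **57** (2007) 205.

[2] R. Lietava, *A simple model for transverse energy distribution in heavy ion collisions*, arXiv:hep-ph/9812295.

[3] G. Baym, P. Braun-Munzinger, V. Ruuskanen, *Phys. Lett. B* **190** (1987) 29.

[4] A. Białas, M. Bleszyński, W. Czyż, *Nucl. Phys. B* **111** (1976) 461.

[5] V. V. Vechernin, H. S. Nguyen, *Phys. Rev. C* **84** (2011) 054909, arXiv:1102.2582.

[6] W. Broniowski, W. Florkowski, *Phys. Rev. C* **65** (2002) 024905.

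[7] V. Skokov, B. Friman, K. Redlich, *Phys. Rev. C* **88** (2013) 034911; J. Jia, C. Zhang, J. Xu, arXiv:2001.08602.

[8] S. J. Das, G. Giacalone, P.-A. Monard, J.-Y. Ollitrault, *Phys. Rev. C* **97** (2018) 014905.

[9] R. Rogly, G. Giacalone, J.-Y. Ollitrault, *Phys. Rev. C* **98** (2018) 024902, arXiv:1804.03031.

[10] K. G. Boreskov, A. B. Kaidalov, *Sov. J. Nucl. Phys.* **48** (1988) 367.

[11] Yu. M. Shabelski, A. G. Shuvaev, arXiv:2104.04943.

[12] F. Higgs, M. D. Penrose, X. Yang, arXiv:2401.03832; T. Owada, R. J. Adler, arXiv:1503.08416.

[13] V. Féray, *Electron. J. Probab.* **23** (2018), no. 93.

[14] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*, Springer, 1953; P. M. Gruber, *Aequationes Math.* **58** (1999) 291.

[15] B. Widom, J. S. Rowlinson, *J. Chem. Phys.* **52** (1970) 1670.

[16] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998, Theorem 2.3.6 and Lemma 2.3.9.
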